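\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=magenta}
\usepackage[textheight=8.8in, textwidth=6.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\fa}{\mathfrak{a}}
\numberwithin{equation}{section}

\begin{document}
\title[Elliptic curves and ideal class pairings]{Elliptic curves and lower bounds for the image of the ideal class pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of rank $r\geq 1$. Griffin and Ono bounded the class numbers $h(-D)$ in a polynomial family by proving that the ideal class pairing sends $E(\Q)$ to $\gg (\log D)^{\frac r2}$ distinct classes. We double this exponent for almost all members of the family: the image has at least
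$$(\log D)^{r-\varepsilon}$$
elements. The result is unconditional and effective. It holds in intervals of polylogarithmic length, and it extends to the two-parameter family of Blum, Choi, Hoey, Iskander, Lakein, and Martinez.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{Intro}

Let $\CL(-D)$ be the class group of the imaginary quadratic field of discriminant $-D$, and let $h(-D)$ be its order. Siegel's estimate \cite{Siegel} $h(-D)\gg_\varepsilon D^{\frac12-\varepsilon}$ came with no computable constant, and for forty years the best effective substitute was the bound $h(-D)\gg_\varepsilon(\log D)^{1-\varepsilon}$ of Goldfeld, Gross, Zagier, and Oesterl\'e \cite{Goldfeld, GrossZagier, Oesterle}. Griffin and Ono \cite{GO} did better for special discriminants by constructing ideal classes from rational points, using the {\it ideal class pairings} of Buell, Call, and Soleng \cite{Buell, BuellCall, Soleng}.

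To describe their theorem, we fix an elliptic curve
$$
E:\ \ y^2=x^3+a_4x+a_6 \qquad (a_4,a_6\in\Z)
$$
of rank $r\geq 1$. We write $H(P)$ for the naive height of $x(P)$, and $\widehat h(P):=\frac12\lim_{n\to\infty} n^{-2}\log H(nP)$ for the canonical height. Let $R_{\Q}(E)$ be the determinant of the quadratic form $\widehat h$ on $E(\Q)/E_{\tor}(\Q)$, let $\Omega_r$ be the volume of the unit ball in $\R^r$, and put
$$
c(E):=\frac{|E_{\tor}(\Q)|}{\sqrt{R_{\Q}(E)}}\cdot\Omega_r.
$$
When $-D_E(t):=-4(t^3+a_4t-a_6)$ is a fundamental discriminant and $t$ is large, pairing with a point on the quadratic twist of $E$ gives a homomorphism $E(\Q)\to\CL(-D_E(t))$. Let $h_E(t)$ be the order of its image. What is proved in \cite[Theorem 1.2]{GO} is the chain of inequalities
\begin{equation}\label{GObound}
h(-D_E(t))\ \geq\ h_E(t)\ \geq\ \frac12\left(\frac{c(E)}{\sqrt{12^r}}-o(1)\right)(\log D_E(t))^{\frac r2}.
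\end{equation}
Griffin, Ono, and Tsai \cite{GOT}, and Blum, Choi, Hoey, Iskander, Lakein, and Martinez \cite{BCHILM}, later treated larger families of discriminants, again with the exponent $r/2$.

As an estimate for $h(-D)$ alone, (\ref{GObound}) was overtaken in 2026 by the exclusion of Landau--Siegel zeros \cite{OpenAISiegel, Granville}. Moreover, the zero-free half-plane of \cite{OpenAIQRH}, inserted into Littlewood's argument \cite{Littlewood}, gives the effective bound $h(-D)\gg \sqrt D/\log\log D$, whose order of magnitude is best possible. A proof of the Riemann Hypothesis for Dirichlet $L$-functions has also been announced (see \cite{Liu}). These results do not say whether a given ideal is principal, and so they do not improve the second inequality in (\ref{GObound}), which counts the classes that the curve produces. That inequality is our subject.

The exponent $r/2$ has a simple source. A point $P$ gives an ideal of norm roughly $t\cdot e^{2\widehat h(P)}$, and the norm certifies that this ideal is not principal only while it is smaller than $D/4$. This restricts the arguments of \cite{BCHILM, GO, GOT} to points with $\widehat h(P)\ll \log D$. We know of no larger exponent in the literature, even along a subsequence. Here we reach points of height $(\log D)^{2-\varepsilon}$, for almost all $t$.

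We work in the family of \cite{BCHILM}, namely
$$
-D_E(t,w):=-4w(t^3+a_4tw^2-a_6w^3).
$$
Put $\kappa:=4(|a_4|+|a_6|)$. We call a pair of positive integers $(t,w)$ {\it admissible} if $t\geq \kappa w$ and $-D_E(t,w)$ is a fundamental discriminant. For such pairs there is a homomorphism (see Section~\ref{Pairings})
$$
\Phi_{t,w}:\ E(\Q)\longrightarrow \CL(-D_E(t,w)),
$$
and we let $h_E(t,w)$ be the order of its image. This is a divisor of $h(-D_E(t,w))$, and $h_E(t,1)=h_E(t)$.

\begin{theorem}\label{General}
Suppose that $W\geq 1$, $T\geq \kappa W$, and $\lambda\geq 1$, and let $I\subset[T,2T]$ be any interval of length $|I|\geq(\log T)^{\lambda}$. For all but
$$O_E\left(W|I|\cdot \lambda^{-\lambda/50}\right)$$
of the admissible pairs $(t,w)$ with $t\in I$ and $w\leq W$, the following are true.
\begin{enumerate}
\item Every nonzero point $P$ in the kernel of $\Phi_{t,w}$ satisfies
$$\widehat h(P)>\frac{(\log T)^2}{30\lambda\log\log T}.$$
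\item We have
$$h_E(t,w)\geq c(E)\cdot\frac{(\log T)^r}{(120\lambda\log\log T)^{\frac r2}}.$$
\end{enumerate}
The implied constant is effectively computable.
\end{theorem}

The case $W=1$ doubles the exponent in (\ref{GObound}).

\begin{theorem}\label{MainThm}
If $0<\varepsilon<r/2$, then
$$
h_E(t)\geq(\log D_E(t))^{r-\varepsilon}
$$
for all but $O_{E,\varepsilon}\left(X\exp(-(\log X)^{\varepsilon/r})\right)$ of the integers $\kappa\leq t\leq X$ for which $-D_E(t)$ is fundamental.
\end{theorem}

\begin{remark}
The cubic $t^3+a_4t-a_6$ has no fixed square divisor, and it always takes a value that is $1$ or $2$ modulo $4$. By the square-free sieve for cubics \cite{Hooley, BookerBrowning}, a positive proportion of the $-D_E(t)$ are therefore fundamental. The exceptions in Theorem~\ref{MainThm} have density zero among them.
\end{remark}

\begin{example}
The rank $3$ curve $y^2=x^3-16x+1$ is shown in \cite{GO} to produce more than $\frac1{20}(\log D)^{\frac32}$ classes for large fundamental $-D=-4(t^3-16t-1)$. For almost all of these $D$ it produces at least $(\log D)^{3-\varepsilon}$ classes. For Elkies' curve of rank at least $28$, also considered in \cite{GO}, the exponent rises from $14$ to $28-\varepsilon$.
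\end{example}

For the exceptional pairs we record a modest sharpening of (\ref{GObound}), which combines the argument of \cite{BCHILM} with a packing bound. Let $\theta_r\leq 1$ be the largest density of a lattice sphere packing in $\R^r$. As in \cite{GO}, let
$$
\delta(E):=\tfrac18\log H(j(E))+\tfrac1{12}\log|\Delta(E)|+\tfrac53,
$$
where $H(j(E))$ is the naive height of the $j$-invariant and $\Delta(E)$ is the discriminant.

\begin{theorem}\label{AllPairs}
For every admissible pair with $\log t>\delta(E)$, we have
$$
h_E(t,w)\geq \frac{c(E)}{\theta_r}\left(\frac{\log t-\delta(E)}{4}\right)^{\frac r2}.
$$
In particular, the constant in (\ref{GObound}) may be multiplied by $2/\theta_r\geq 2$.
\end{theorem}

\noindent
{\bf Three Remarks.}

\noindent
(1) Other choices of $\lambda$ are also useful. If $\lambda\to\infty$ slowly, then Theorem~\ref{General} gives $h_E(t)\geq(\log D)^r/(\log\log D)^{\frac r2+\varepsilon}$ for almost all $t$. If $\lambda=\log T/(K\log\log T)$ with $K\geq 1$ fixed, then it gives $h_E(t)\geq c(E)(K\log T/120)^{\frac r2}$ with $O_{E,K}(T^{1-\frac1{51K}})$ exceptions in $[T,2T]$. Thus (\ref{GObound}) holds with an arbitrarily large constant outside a power-saving exceptional set.

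\smallskip
\noindent
(2) Soleng \cite{Soleng} proved that a point of infinite order gives ideal classes of unbounded order, and Gillibert \cite{Gillibert} extended this to certain hyperelliptic curves. For elliptic curves, the comparison of norms gives order $\gg\sqrt{\log D}$. Theorem~\ref{General} (1), applied to the multiples of the point, gives order at least $(\log D)^{1-\varepsilon}$ for almost all $t$.

\smallskip
\noindent
(3) We have not been able to remove the exceptional set. We also expect that $h_E(t)=D^{\frac12-o(1)}$ for almost all $t$, and we are far from proving it. Any bound $h_E(t)\geq D^{c}$ would give class groups whose exponent exceeds a fixed power of $D$, and to our knowledge this is not known for any infinite set of imaginary quadratic fields.

\medskip

The proof of Theorem~\ref{General} treats one point $P$ and one short interval of $t$ at a time. We construct a function on $E$ which vanishes at $P$ and whose values are short vectors in all of the corresponding ideals. When one of these ideals is principal, the value must be a rational multiple of its generator. The plan of finding an auxiliary equation of growing degree on short intervals, and then sieving for square values, is the one used by Diao \cite{Diao} for Pell's equation, building on Heath-Brown \cite{HB} and Reuss \cite{Reuss}. Diao's result prompted this work. In our setting the polynomial which arises may itself be a perfect square, so that it cannot be sieved directly. We overcome this with a $p$-adic analysis of the divisor of the function. None of the results on zeros of $L$-functions mentioned above is used.

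Section~\ref{Pairings} recalls the pairing. Section~\ref{Heights} collects the required facts on heights and proves Theorem~\ref{AllPairs}. The auxiliary function is constructed in Section~\ref{Auxiliary}, the sieving is done in Section~\ref{Sieve}, and Theorems~\ref{General} and~\ref{MainThm} are deduced in Section~\ref{TheProof}.

\section{Ideal class pairings}\label{Pairings}

If $(t,w)$ is admissible, then $w$ is square-free. We fix a square-free $w\geq1$, and we write
$$
F(X):=X^3+a_4w^2X-a_6w^3 \qquad\text{and}\qquad d:=wF(t)=D_E(t,w)/4.
$$
For admissible pairs, $\mathcal O:=\Z[\sqrt{-d}]$ is the ring of integers of $\Q(\sqrt{-d})$. In the coordinates $(X,Y):=(-wx,w^2y)$ our curve is
$$
E:\ \ Y^2=-wF(X).
$$
It contains the point $Q_t:=(t,\sqrt{-d})$, whose conjugate is $-Q_t$.

Let $P\in E(\Q)$ be a nonzero point, and write $(x(P),y(P))=(\frac{A}{C^2},\frac{B}{C^3})$ in lowest terms, with $C>0$. We define
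$$
g:=\gcd(C,w),\qquad w':=w/g,\qquad q:=C^2/g,\qquad C':=C^3/g^2,
$$
so that $Y(P)=Bw'^2/C'$, and we let
$$
\alpha(X):=qX+Aw'=q\,(X-X(P)),\qquad n:=w'\alpha(t).
$$
Every prime factor of $C$ divides $q$, and none divides $Aw'$. Hence $\alpha(X)$ is a primitive polynomial and $\gcd(n,C)=1$. We may therefore choose an integer $b$ with
\begin{equation}\label{bdef}
C'b\equiv Bw'^2\pmod n.
\end{equation}

\begin{theorem}[Theorem 1.1 and Section 2 of \cite{BCHILM}]\label{ThmQF}
If $(t,w)$ is admissible, then $n>0$ and $n\mid b^2+d$. The map $\Phi_{t,w}$ which sends $P$ to the class of the binary quadratic form with coefficients $(n,2b,(b^2+d)/n)$, and sends the origin to the identity, is a homomorphism $E(\Q)\to\CL(-4d)$.
\end{theorem}

The hypotheses in \cite{BCHILM} are that $-4d$ is fundamental and that $t$, $w$, $d$, and $3t^2+a_4w^2$ are positive. They hold for admissible pairs. For $w=1$, these are the forms used in \cite{GO} to prove (\ref{GObound}).

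The ideal corresponding to this form is
\begin{equation}\label{ideal}
\fa=\fa_t(P):=\Z n+\Z(\sqrt{-d}-b)=\{u+v\sqrt{-d}\in\mathcal O\ :\ u+vb\equiv 0\!\!\pmod n\}.
\end{equation}
It has norm $n$, and it is principal precisely when $P\in\ker\Phi_{t,w}$.

\begin{lemma}\label{Sizes}
If $t\geq\kappa w$, then
$$
wF(t)\geq \tfrac12wt^3,\qquad \max(3q,H(P))\leq\alpha(t)\leq 2tH(P),\qquad B^2\leq\kappa H(P)^3.
$$
\end{lemma}

\begin{proof}
Recall that $H(P)=\max(|A|,C^2)$ and $\kappa\geq4$. The first inequality, the upper bound for $\alpha(t)$, and the bound for $B^2=A^3+a_4AC^4+a_6C^6$ are immediate. The cubic $x^3+a_4x+a_6$ is negative for $x<-\kappa/4$, so $x(P)\geq-\kappa/4$. Therefore
$$\alpha(t)=q(t+wx(P))\geq\tfrac34qt\geq\max\left(3q,\tfrac34\kappa C^2\right).$$
If $A\leq0$, then $H(P)\leq \kappa C^2/4$. If $A>0$, then we also have $\alpha(t)\geq A$. In both cases $\alpha(t)\geq H(P)$.
\end{proof}

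The next lemma is the norm comparison behind the earlier work (see \cite[Section 2]{BCHILM}).

\begin{lemma}\label{SmallKernel}
If $(t,w)$ is admissible and $P$ is a nonzero point of $\ker\Phi_{t,w}$, then $H(P)\geq t^2/4$.
\end{lemma}

\begin{proof}
Write $\fa=\gamma\mathcal O$. If $\gamma\in\Z$, then $\gamma=\pm1$ because $\gamma$ divides $\sqrt{-d}-b$, and this contradicts $n\geq3$. Hence $\gamma\notin\Z$, and so its norm $n$ is at least $d$. Lemma~\ref{Sizes} gives $2wtH(P)\geq n\geq d\geq wt^3/2$.
\end{proof}

\section{Heights on elliptic curves}\label{Heights}

Silverman \cite[Theorem 1.1]{Silverman} proved that every $P\in E(\Q)$ satisfies
$$
\widehat h(P)-\tfrac12\log H(P)\geq-\tfrac18\log H(j(E))-\tfrac1{12}\log|\Delta(E)|-0.973.
$$
Since $0.973+\log2<5/3$, we obtain
\begin{equation}\label{HeightComparison}
\tfrac12\log (4H(P))\leq\widehat h(P)+\delta(E).
\end{equation}
We regard $E(\Q)/E_{\tor}(\Q)$ as a lattice of covolume $\sqrt{R_{\Q}(E)}$ in $\R^r$, with squared length $\widehat h$. In particular, for $\eta\geq1$ we have
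\begin{equation}\label{PointCount}
\#\{P\in E(\Q)\ :\ \widehat h(P)\leq\eta\}\ll_E\eta^{\frac r2}.
\end{equation}

\begin{proposition}\label{Packing}
Let $\eta>0$. If every nonzero point of $\ker\Phi_{t,w}$ has $\widehat h(P)\geq\eta$, then
$$h_E(t,w)\geq \frac{c(E)}{\theta_r}\left(\frac{\eta}{4}\right)^{\frac r2}.$$
\end{proposition}

\begin{proof}
The kernel has index $h_E(t,w)$ and meets $E_{\tor}(\Q)$ trivially. Its image in $\R^r$ is therefore a lattice of covolume $h_E(t,w)\sqrt{R_{\Q}(E)}/|E_{\tor}(\Q)|$. The open balls of radius $\sqrt\eta/2$ about the points of this lattice are disjoint, and so $\Omega_r(\eta/4)^{\frac r2}$ is at most $\theta_r$ times the covolume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AllPairs}]
By Lemma~\ref{SmallKernel} and (\ref{HeightComparison}), for every admissible pair we have
\begin{equation}\label{KernelFloor}
\widehat h(P)\geq\log t-\delta(E)\qquad\text{for all nonzero } P\in\ker\Phi_{t,w}.
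\end{equation}
Now apply Proposition~\ref{Packing}. For the last claim, note that $\log t\sim\frac13\log D_E(t)$.
\end{proof}

\section{An auxiliary function}\label{Auxiliary}

In this section and the next, $T\geq\kappa w$ exceeds a suitable absolute constant, and all implied constants are absolute. We fix a real number $N\geq2$, an integer $t_0\in[T,2T]$, and the interval $J:=[t_0,t_0+N]$. We consider a positive integer $L$ and a point $P\in E(\Q)$ of infinite order for which
\begin{equation}\label{Hypotheses}
N^L\leq T^{\frac13}\qquad\text{and}\qquad H(P)\leq T^{\frac{L-3}{2}}.
\end{equation}
The first condition implies that $L\leq\log T$. We wish to bound the size of
$$
\mathcal S(P):=\{t\in J\ :\ (t,w)\text{ is admissible and }P\in\ker\Phi_{t,w}\}.
$$

\begin{proposition}\label{Function}
There are polynomials $U,V\in\Z[X]$ of degree less than $L$, not both zero and with coefficients bounded by $T^{O(L)}$, for which the function $\phi:=w'U(X)+V(X)Y$ on $E$ has the following properties.
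\begin{enumerate}
\item We have $\phi(P)=0$.
\item For every $t\in\mathcal S(P)$ there is a $j\in\Z$ with $\phi(Q_t)\mathcal O=j\,\fa_t(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\alpha_0:=\alpha(t_0)$, so that $X(P)-t_0=-\alpha_0/q$. We look for
$$
U=\sum_{i=0}^{L-1}u_i(X-t_0)^i,\qquad V=\sum_{i=0}^{L-1}v_i(X-t_0)^i,
$$
with integer coefficients satisfying
\begin{equation}\label{Box}
|u_i|\leq T\sqrt{\alpha_0},\qquad |v_i|\leq\sqrt{\alpha_0/T}.
\end{equation}
Since $Y(P)=Bw'^2/C'$, property (1) says that $C'U+Bw'V$ vanishes at $X(P)$. Equivalently, the integer
$$
\ell(u,v):=\sum_{i=0}^{L-1}(C'u_i+Bw'v_i)(-\alpha_0)^iq^{L-1-i}
$$
must be zero. By Lemma~\ref{Sizes}, we have $q\leq\alpha_0$, $H(P)\leq\alpha_0$, and $|B|w'\leq TH(P)^{\frac32}$. We also have $C'\leq H(P)^{\frac32}$. Hence (\ref{Box}) implies that
$$
|\ell(u,v)|\leq 2LT H(P)^{\frac32}\alpha_0^{L-\frac12}\leq 2LTH(P)\alpha_0^L.
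$$
As $5L\leq T^{\frac12}$, it follows from (\ref{Hypotheses}) that $\ell$ takes at most $5LTH(P)\alpha_0^L\leq T^{\frac L2}\alpha_0^L$ values on the box (\ref{Box}). The number of nonnegative integer vectors in this box is strictly larger than
$$\left(T\sqrt{\alpha_0}\cdot\sqrt{\alpha_0/T}\right)^L=T^{\frac L2}\alpha_0^L.$$
Two of them give the same value, and their difference is a nonzero solution of $\ell(u,v)=0$ satisfying (\ref{Box}). This proves (1). Since $\alpha_0\leq4TH(P)$, the coefficients of $U$ and $V$ are bounded by $T^{O(L)}$.

Now let $t\in\mathcal S(P)$. By Gauss's lemma, the primitive polynomial $\alpha$ divides $C'U+Bw'V$ in $\Z[X]$. Using (\ref{bdef}), we find that
$$
C'\left(w'U(t)+bV(t)\right)\equiv w'\left(C'U(t)+Bw'V(t)\right)\equiv0\pmod n.
$$
Since $\gcd(C',n)=1$, it follows from (\ref{ideal}) that $\phi(Q_t)\in\fa$. Writing $\fa=\gamma\mathcal O$, we have $j:=\phi(Q_t)/\gamma\in\mathcal O$.

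To estimate the norm of $j$, we use $\sum_{i<L}(t-t_0)^i\leq N^L$, $n\geq w'\alpha_0$, and $d\geq wT^3/2$. These give
$$
\frac{|j|^2}{d}=\frac{w'^2U(t)^2+dV(t)^2}{nd}\leq N^{2L}\left(\frac{w'T^2}{d}+\frac1T\right)\leq 3T^{-\frac13}<1.
$$
An element of $\Z[\sqrt{-d}]$ of norm less than $d$ lies in $\Z$, and so (2) follows.
\end{proof}

Let
$$\Psi(X):=w'^2U(X)^2+wF(X)V(X)^2,$$
so that $\Psi(X(S))=\phi(S)\phi(-S)$ for affine points $S$ of $E$. The two summands cannot cancel because $F$ has odd degree, and so $\Psi\neq0$. Taking norms in (2) shows that $\Psi/(w'\alpha)$ has square values on $\mathcal S(P)$. However, when $P\in2E(\Q)$ this polynomial may be a square. The next proposition uses (2) as an identity of ideals to extract a polynomial without repeated roots.

\begin{proposition}\label{Parity}
There is a nonconstant polynomial $G\in\Z[X]$ with the following properties.
\begin{enumerate}
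\item It has no repeated roots and no root in common with $F$. Its degree is at most $2L+1$, and its coefficients are bounded by $T^{O(L)}$.
\item For all but at most $L$ of the $t\in\mathcal S(P)$, we have $G(t)\neq0$, and $\ord_p(G(t))$ is even for every prime $p\nmid 2wF(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For affine points $S\in E(\overline\Q)$, define
$$
Z(S):=\ord_S(\phi)-\mathbf 1_{S=P}\ \geq 0,\qquad m(S):=Z(S)-Z(-S).
$$
The only pole of $\phi$ is the origin, and the divisor of a function sums to zero on $E$. Hence, in the group law, $\sum_S Z(S)S=-P$ and $\sum_S m(S)S=-2P\neq0$. In particular, $m$ is not identically zero. Let $k\geq1$ be the greatest common divisor of its values.

The function $m$ is odd and Galois invariant. Therefore, the numbers $X(S)$ for which $m(S)/k$ is odd form a nonempty finite Galois stable set. Let $G\in\Z[X]$ be a primitive polynomial whose roots are these numbers, each taken once. Since $m$ vanishes at points of order $2$, no root of $G$ is a root of $F$. If $m(S)\neq0$, then $\phi$ vanishes at $S$ or at $-S$. Thus $G$ divides $\Psi$ in $\Z[X]$, and (1) follows from the standard bound for the coefficients of a factor.

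There are at most $L$ values of $t$ with $U(t)=V(t)=0$. Let $t$ be any other element of $\mathcal S(P)$. Then $\phi(\pm Q_t)\neq0$, and so $\Psi(t)$ and $G(t)$ are nonzero. Let $p\nmid 2d$ be prime. We embed $\overline\Q$ in $\overline\Q_p$, and we let $\nu$ be the valuation with $\nu(p)=1$. The field $K_p:=\Q_p(\sqrt{-d})$ is unramified over $\Q_p$, and so $\nu(K_p^\times)=\Z$. Let $\mathcal R$ be its ring of integers. In what follows, $\rho$ ranges over the elements of $\overline\Q_p$ with $\nu(\rho)>0$. If $\psi\in\mathcal R[[s]]$ is nonzero modulo $p$ and $\psi(0)\neq0$, then the Weierstrass preparation theorem gives
\begin{equation}\label{Jensen}
\nu(\psi(0))=\sum_\rho\ord_\rho(\psi)\,\nu(\rho).
\end{equation}

Since $p\nmid2F(t)$, the binomial series defines
$$
Y(s):=\sqrt{-d}\cdot\left(\frac{F(t+s)}{F(t)}\right)^{\frac12}\in\mathcal R[[s]],\qquad S(s):=(t+s,Y(s)),
$$
with $S(0)=Q_t$. The points of $E(\overline\Q_p)$ with $\nu(X-t)>0$ are precisely the points $\pm S(\rho)$. None of them has $Y=0$, and so the order of $\phi(\pm S(s))$ at $s=\rho$ is $\ord_{\pm S(\rho)}(\phi)$.

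Let $p^c$ be the largest power of $p$ dividing all coefficients of $U$ and $V$. The two series $p^{-c}\phi(\pm S(s))$ lie in $\mathcal R[[s]]$, and their product is $p^{-2c}\Psi(t+s)$. This product is nonzero modulo $p$, because $p\nmid w$ and $F$ is monic of odd degree. Hence (\ref{Jensen}) applies to both series, and we get
\begin{equation}\label{ValPhi}
\nu(\phi(\pm Q_t))=c+\sum_\rho\ord_{\pm S(\rho)}(\phi)\,\nu(\rho).
\end{equation}

Next we claim that
\begin{equation}\label{ValIdeal}
\nu(\fa)=\sum_\rho\mathbf 1_{S(\rho)=P}\cdot\nu(\rho),\qquad \nu(\overline\fa)=\sum_\rho\mathbf 1_{-S(\rho)=P}\cdot\nu(\rho).
\end{equation}
By (\ref{ideal}), the left hand sides are $\min(\nu(n),\nu(\sqrt{-d}-b))$ and $\min(\nu(n),\nu(\sqrt{-d}+b))$. Put $\rho_0:=X(P)-t=-\alpha(t)/q$. If $p\nmid n$, then $\nu(\rho_0)\leq0$, and all four quantities in (\ref{ValIdeal}) vanish. If $p\mid n$, then $p\nmid C$, and so $\nu(\rho_0)=\nu(n)>0$ and $P=\pm S(\rho_0)$ for exactly one choice of sign. With this sign, (\ref{bdef}) gives
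$$b\equiv Y(P)=\pm Y(\rho_0)\equiv\pm\sqrt{-d}\pmod{n\mathcal R}.$$
Since $2\sqrt{-d}$ is a unit in $\mathcal R$, the claim follows.

Proposition~\ref{Function} (2) and its conjugate show that
$$\nu(\phi(Q_t))-\nu(\fa)=\nu(j)=\nu(\phi(-Q_t))-\nu(\overline\fa).$$
By (\ref{ValPhi}) and (\ref{ValIdeal}), this says that
\begin{equation}\label{Balance}
\sum_\rho m(S(\rho))\,\nu(\rho)=0.
\end{equation}
For each integer $i\neq0$, let $\sigma_i$ be the sum of $\nu(\rho)$ over those $\rho$ with $m(S(\rho))=ik$. These $\rho$ are nonzero, finite in number, and permuted by $\mathrm{Gal}(\overline\Q_p/K_p)$. Their product lies in $K_p^\times$, and so $\sigma_i\in\Z$. After division by $k$, equation (\ref{Balance}) becomes $\sum_i i\sigma_i=0$. Therefore $\sum_{i\text{ odd}}\sigma_i$ is even. Finally, $G(t+s)$ is primitive, and (\ref{Jensen}) shows that this sum equals $\nu(G(t))$.
\end{proof}

\section{Sieving a short interval}\label{Sieve}

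We keep the notation of Section~\ref{Auxiliary}, and we now suppose that $N=(\log T)^\lambda$ with $\lambda\geq32$. Put
$$
z:=(\log T)^5\qquad\text{and}\qquad M:=N^{\frac18}.
$$
Let $\omega(k)$ and $\tau(k)$ count the prime factors and the divisors of $k$. Since $F$ is a monic cubic, every square-free $k$ satisfies
\begin{equation}\label{Roots}
\#\{t\in J\cap\Z\ :\ k\mid F(t)\}\leq3^{\omega(k)}\left(\frac Nk+1\right).
\end{equation}
Proposition~\ref{Parity} gives no information at the primes dividing $F(t)$, and we begin by limiting the small ones. We call an integer $t$ {\it regular} if the product of the primes $p\leq z$ dividing $F(t)$ is at most $M$. This condition does not involve $P$.

\begin{lemma}\label{Regular}
All but $O(N\lambda^{-\lambda/50})$ of the integers in $J$ are regular.
\end{lemma}

\begin{proof}
We use Rankin's trick. Define $\beta>0$ by $z^\beta=\lambda$, so that $M^\beta=\lambda^{\lambda/40}$. Let $k$ run over square-free integers with no prime factor exceeding $z$, and put $f(k):=\prod_{p\mid k}(p^\beta-1)$. If $t$ is not regular, then $F(t)$ has a divisor $k_0$ of this kind with $M<k_0\leq zM\leq N$. Hence
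$$
M^\beta<k_0^\beta=\sum_{k\mid k_0}f(k)\leq\sum_{k\mid F(t),\ k\leq N}f(k).
$$
Summing over $t$ and using (\ref{Roots}), we find that the number of such $t$ is at most
$$
2NM^{-\beta}\exp\Big(3\sum_{p\leq z}\frac{p^\beta-1}{p}\Big).
$$
By convexity, $p^\beta-1\leq\lambda\log p/\log z$ for $p\leq z$. Mertens' theorem then bounds the exponential by $e^{4\lambda}$, and $e^{4\lambda}\lambda^{-\lambda/40}\ll\lambda^{-\lambda/50}$.
\end{proof}

\begin{proposition}\label{OnePoint}
Suppose that $\tau(w)\leq M$. If $P$ has infinite order and (\ref{Hypotheses}) holds, then $\mathcal S(P)$ contains $O(N^{\frac{15}{16}})$ regular integers.
\end{proposition}

\begin{proof}
Let $G$ be the polynomial from Proposition~\ref{Parity}. We discard the at most $L$ values of $t$ excluded there. The resultant $\Res(G,F)$ and the discriminant of $G$ are nonzero integers, and Hadamard's inequality bounds them by $T^{O(L)}$ and $T^{O(L^2)}$ respectively.

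Let $\mathcal P$ be the set of primes $p>z$ dividing $\Res(G,F)$, so that $|\mathcal P|\ll(\log T)^2\leq N^{\frac1{16}}$. Suppose that the product of the primes in $\mathcal P$ which divide $F(t)$ exceeds $M$. Then either one of these primes exceeds $M$, or a product of some of them lies in $(M,M^2]$. By (\ref{Roots}), the number of such $t\in J$ is at most
$$
3|\mathcal P|\left(\frac NM+1\right)+\frac{2N}{\sqrt M}\prod_{p\in\mathcal P}\left(1+\frac{3}{\sqrt p}\right)\ll N^{\frac{15}{16}}.
$$
Here the product is bounded because $|\mathcal P|\ll\sqrt z$. We discard these $t$ as well.

For each remaining regular $t\in\mathcal S(P)$, let $e$ be the square-free integer for which $eG(t)$ is a square. By Proposition~\ref{Parity}, a prime factor of $e$ which does not divide $2w$ divides both $F(t)$ and $G(t)$. It is therefore at most $z$, or it belongs to $\mathcal P$. It follows that $e=\pm e_0e_1$, where $e_0\mid2w$ and $1\leq e_1\leq M^2$. This leaves at most $4\tau(w)M^2\leq4N^{\frac38}$ possibilities for $e$.

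Fix one of them, and consider the primes $p\in(\frac12\sqrt N,\sqrt N]$ which do not divide $e$, the leading coefficient of $G$, or the discriminant of $G$. Only $O((\log T)^3)$ primes are excluded, while $\sqrt N\geq(\log T)^{16}$, and so $\gg\sqrt N/\log N$ primes remain. For each of them $eG$ is nonconstant and square-free modulo $p$, and Weil's bound (see \cite[Chapter 11]{IK}) gives
$$
\Big|\sum_{a\bmod p}\left(\frac{eG(a)}{p}\right)\Big|\leq(\deg G-1)\sqrt p.
$$
Since $\deg G\ll\log T$, the value $eG(a)$ is a quadratic nonresidue for at least $p/3$ classes $a$ modulo $p$.

The large sieve (see \cite[Chapter 7]{IK}) shows that a set of integers in an interval of length $N$, which avoids a third of the classes modulo each of $R$ primes $p\leq\sqrt N$, has $O(N/R)$ elements. Hence $eG(t)$ is a square for $O(\sqrt N\log N)$ integers $t\in J$. The sum over $e$ is $O(N^{\frac78}\log N)$, which completes the proof.
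\end{proof}

\section{Proof of Theorems~\ref{General} and~\ref{MainThm}}\label{TheProof}

\begin{proof}[Proof of Theorem~\ref{General}]
By Proposition~\ref{Packing}, claim (2) holds whenever (1) does. Put
$$
N:=(\log T)^\lambda,\qquad \xi:=\frac{\log T}{\log N},\qquad \eta:=\frac{\xi\log T}{30}=\frac{(\log T)^2}{30\lambda\log\log T}.
$$
We must count the admissible pairs for which $\ker\Phi_{t,w}$ contains a nonzero point with $\widehat h(P)\leq\eta$.

The theorem is trivial when $\lambda$ is bounded in terms of $E$. Since $N\leq|I|\leq T$, we may assume that $\lambda\geq32r$ and that $T$ is large in terms of $E$. In particular, $\lambda\leq\log T$. By (\ref{KernelFloor}), every nonzero point of $\ker\Phi_{t,w}$ has $\widehat h(P)>\frac45\log T$. Such points have infinite order, and if $\xi\leq24$ there are no pairs to count.

Suppose that $\xi>24$, and let $L:=\lfloor\xi/3\rfloor$, so that $N^L\leq T^{\frac13}$. If $\widehat h(P)\leq\eta$, then (\ref{HeightComparison}) gives
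$$
\log H(P)\leq\frac{\xi}{15}\log T+2\delta(E)\leq\left(\frac\xi6-2\right)\log T\leq\frac{L-3}{2}\log T.
$$
Thus (\ref{Hypotheses}) holds for all of these points. By (\ref{PointCount}), their number is $\ll_E(\log T)^r\leq N^{\frac1{32}}$.

We cover the integers in $I$ by at most $2|I|/N$ intervals $J=[t_0,t_0+N]$ with $t_0\in I\cap\Z$. Fix one of them, and fix a square-free $w\leq W$ with $\tau(w)\leq N^{\frac18}$. We apply Lemma~\ref{Regular} once, and Proposition~\ref{OnePoint} once for each $P$. The number of $t\in J$ which must be counted is then
$$
\ll_E N\lambda^{-\lambda/50}+N^{\frac1{32}}\cdot N^{\frac{15}{16}}\ll N\lambda^{-\lambda/50},
$$
because $N^{-\frac1{32}}=(\log T)^{-\lambda/32}\leq\lambda^{-\lambda/32}$. Summing over $J$ and $w$ gives $O_E(W|I|\lambda^{-\lambda/50})$ pairs.

Finally, $\sum_{w\leq W}\tau(w)\ll W\log T$, and so only $O(WN^{-\frac18}\log T)=O(WN^{-\frac1{32}})$ integers $w\leq W$ have $\tau(w)>N^{\frac18}$. Each of them contributes at most $2|I|$ pairs, which is acceptable. All of the constants above are effective.
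\end{proof}

\begin{proof}[Deduction of Theorem~\ref{MainThm} from Theorem~\ref{General}]
For large $T$, take $W=1$, $I=[T,2T]$, and $\lambda=(\log T)^{\varepsilon/r}$. This is allowed because $\varepsilon/r<1/2$. On $I$ we have $\log D_E(t)\sim3\log T$, and so the lower bound
$$h_E(t)\gg_E(\log T)^{r-\frac\varepsilon2}(\log\log T)^{-\frac r2}$$
of Theorem~\ref{General} (2) exceeds $(\log D_E(t))^{r-\varepsilon}$. The number of exceptions in $I$ is $\ll_{E,\varepsilon}T\exp(-2(\log T)^{\varepsilon/r})$, and for $T\geq\sqrt X$ this is at most $T\exp(-(\log X)^{\varepsilon/r})$. We sum over the values $T=X/2,X/4,\dots$ which are at least $\sqrt X$, and we count the remaining $O(\sqrt X)$ integers as exceptions.
\end{proof}

\end{document}
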